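\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathscr G}
\newcommand{\I}{\mathcal I}
\newcommand{\Dir}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\mT}{m_{\mathrm T}}
\newcommand{\muT}{\mu_{\mathrm T}}
\newcommand{\zT}{z_{\mathrm T}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{\Large Relaxation and Equilibrium in Non--Conservative Gases\\ up to the Freezing Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a particle system behind the grand canonical McKean--Vlasov equation of Chayes and Lei: a continuum gas with a bounded, repulsive, finite range Kac interaction, in which particles are created and destroyed. For every chemical potential below the mean--field freezing point $\muT$, and every sufficiently long interaction range, we prove that the excess free energy of an arbitrary initial state decays exponentially at a rate that does not depend on the volume. In the same regime the infinite volume Gibbs measure is unique and exponentially mixing. No smallness, convexity or monotonicity is assumed, and the result covers parameters at which the limiting equation is trapped by metastable crystals. We also show that $\muT$ is the exact threshold for the screening of boundary conditions uniformly in the Kac parameter, and that the exponential dependence of our rate on that parameter cannot in general be improved.
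\end{abstract}

\section{Introduction}

The subject of this paper is the time that a large fluid needs to reach equilibrium when it can exchange matter with a reservoir. If mass is conserved, this time grows at least like the square of the side of the container. Chayes and Lei \cite{CL} proposed a non--conservative McKean--Vlasov equation and proved that its relaxation time is bounded uniformly in the volume, provided that the density is small and the initial state is comparable to the uniform one. One would like to have this conclusion for all initial states, and on the whole range $\mu<\muT$ of chemical potentials for which the uniform fluid is the thermodynamically stable phase.

For the equation this is false: a crystal that is only metastable can persist forever (Theorem \ref{meta}). We prove that for repulsive interactions it is true for the \emph{particle system} which the equation approximates. The free energy of this system decays exponentially, from any initial law, at a volume independent rate, for every $\mu<\muT$. We also obtain uniqueness and exponential mixing of the infinite volume state on this range.

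Earlier results on repulsive gases stop at thresholds set by the method. We quote them in the scaling used below, where $z=e^\mu$, $W$ is the potential and $w=\int W$. A volume independent spectral gap at small activity is due to Bertini, Cancrini and Cesi \cite{BCC}. Exponential decay of the free energy, in the form of a modified logarithmic Sobolev inequality, was proved by Dai Pra and Posta \cite{DP} for $z<1/w$. Michelen and Perkins \cite{MP} obtained uniqueness for $z<e/w$, and Kuchukova, Vempala and Zhang \cite{KVZ} a spectral gap there. Kondratiev, Kuna and Ohlerich \cite{KKO} proved a gap for $z\sup(-\hat W)<1$, and G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{G6} recently deduced uniqueness, analyticity and mixing up to this spectral threshold. These works allow more general potentials than ours and need no long range limit. In that limit, however, the freezing activity $\zT=e^{\muT}$ is at least $e/w$, and it strictly exceeds the spectral threshold whenever the latter is finite. It can exceed both by an arbitrarily large factor (Appendix B).

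Two difficulties arise on the way to $\muT$. The free energy is not convex and may have other local minima, so the only available input is a statement about its \emph{global} minimum. Also, a boundary condition may sustain an ordered layer along a wall. We therefore cannot appeal to strong spatial mixing, on which the classical proofs of logarithmic Sobolev inequalities rest \cite{SZ,MO}. The monotonicity that lets one work with weak mixing for ferromagnets \cite{MO} is absent as well.

Our proof uses a scheme that resamples large blocks. Section \ref{block} contains two estimates for a single block. The first shows that resampling removes macroscopic deviations from the fluid, and the second that near the fluid it removes the influence of individual particles. Section \ref{scheme} combines them to show that the scheme forgets any initial state, and Section \ref{main} turns this into an entropy inequality. The separate treatment of large and small deviations follows the equilibrium theory of Kac gases \cite{LMP,DMPV}, and sweeps over shifted families of blocks go back to \cite{SZ}. The longer single--block calculations are in Appendix A.

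\subsection{Motivation}

Throughout, $d\ge1$ and $W:\R^d\to[0,\infty)$ is even, bounded, Borel and Riemann integrable, vanishes for $|x|_\infty>1$, and has $w=\int W>0$. The indicator of the unit ball (penetrable spheres) is an example. On the torus $\T_L^d$ of integer side $L\geq3$, the grand canonical functional is
\[
\G_\mu(N)=\int (N\log N-N-\mu N)\,dx+\tfrac12\langle N,W*N\rangle .
\]
Its critical points solve the Kirkwood--Monroe equation \cite{KM}
\begin{equation}\label{KM}
N=ze^{-W*N},\qquad z=e^\mu .
\end{equation}
There is exactly one constant solution $m=ze^{-wm}$, and it increases with $\mu$. Put $h(f)=f\log f-f+1$. Then $\G_\mu(mf)-\G_\mu(m)=m\Phi_m(f)$, where
\[
\Phi_m(f)=\int h(f)\,dx+\frac m2\langle f-1,W*(f-1)\rangle .
\]
Define $\mT\in(0,\infty]$ as the supremum of those $m$ for which $\Phi_m(f)\ge0$ for all bounded $f\ge0$ on $\R^d$ with $f-1$ compactly supported, and let
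\[
\muT=\log\mT+w\mT .
\]
This is the transition point of the van der Waals limit studied in \cite{GP,CP}. Below it, $m$ is the only minimizer of $\G_\mu$ on every torus, while above it $m$ is not a minimizer on large tori (Lemma \ref{thr}). The uniform state loses linear stability at the density $m_\sharp=1/\sup(-\hat W)\ge\mT$. For isotropic $W$ not of positive type, $d\ge2$ and large $L$, the transition is discontinuous and precedes the linear instability \cite{CP}.

\subsection{Dynamics}

We measure length in units of the interaction range. The Kac parameter then appears as $n=\gamma^{-d}$, the order of the number of particles per unit volume. A configuration $\eta$ is a locally finite counting measure, with $|\eta|$ points and empirical density $\rho=\eta/n$. Its energy is
\[
H(\eta)=\frac1n\sum_{\{x,y\}\subset\eta}W(x-y).
\]
The Gibbs measure $\nu_L$ on $\T_L^d$ has density proportional to $e^{-H}$ with respect to the Poisson process of intensity $nz$. Equivalently, this is the gas with the fixed potential $W$ at temperature $n$. We write $\nu_\Lambda^\tau$ for the Gibbs measure in a bounded set $\Lambda$ with the configuration $\tau$ outside $\Lambda$.

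As in the lattice discussion of \cite{CL}, let particles be born and die at $x$ with the respective rates
\[
n\,e^{\frac12(\mu-W*\rho(x))}\,dx\qquad\text{and}\qquad e^{-\frac12(\mu-W*\rho(x))},
\]
where $\rho$ counts the other particles. These rates are reversible for $\nu_L$. The particles may also move: we let $P_t$ be any $\nu_L$--symmetric Markov semigroup whose Dirichlet form is the birth--death form plus another Dirichlet form, possibly zero. For smooth $W$ and Langevin motion, the formal limit $n\to\infty$ is the equation of \cite{CL},
\begin{equation}\label{PDE}
\partial_tN=\Delta N+\nabla\cdot(N\nabla W*N)+e^{\frac12(\mu-W*N)}-Ne^{-\frac12(\mu-W*N)} .
\end{equation}
We make no use of this limit. The excess free energy of a law $\varpi$ is its relative entropy $\mathcal H(\varpi|\nu_L)$. For a Gibbs measure $\nu$ put $\Ent f=\nu(f\log f)-\nu f\log\nu f$ and
\[
\Dir(g)=\nu\sum_{x\in\eta}\big(g(\eta)-g(\eta-\delta_x)\big)^2,\qquad
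\I(f)=\nu\sum_{x\in\eta}\Psi\big(f(\eta),f(\eta-\delta_x)\big),
\]
where $\Psi(a,b)=(a-b)\log(a/b)$. Recall that $4\Dir(\sqrt f)\le\I(f)$. In entropy inequalities, $f$ is always bounded away from $0$ and $\infty$.

\subsection{Statements of Main Theorems}

Unless otherwise indicated, the positive constants $c,C,n_0$ depend only on $d$, $W$ and $\mu$.

\begin{thm}[Main Theorem]\label{MT}
Let $\mu<\muT$. For all $n\ge n_0$ and all integers $L\ge3$, the measure $\nu_L$ satisfies
\begin{equation}\label{MLSI}
\Ent f\le e^{Cn}\,\I(f).
\end{equation}
Consequently, for every initial law $\varpi$ and all $t\ge0$,
\[
\mathcal H(\varpi P_t|\nu_L)\le e^{-\lambda t}\,\mathcal H(\varpi|\nu_L),\qquad \lambda=z^{-1/2}e^{-Cn}.
\]
\end{thm}

In particular the spectral gap is bounded below uniformly in $L$. The empty configuration has relative entropy at most $nzL^d$, so from there equilibrium is reached in total variation in time $O(\log L)$ at fixed $n$.

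The second theorem concerns infinite volume. For integers $r\ge2$ let $\Lambda_r=[-r,r)^d$, and measure the effect of the boundary on the density near the origin by
\[
\Delta_n(r)=\sup_{\tau,\tau'}\big|\nu^\tau_{\Lambda_r}(W*\rho(0))-\nu^{\tau'}_{\Lambda_r}(W*\rho(0))\big| .
\]

\begin{thm}\label{eq}
(a) Let $\mu<\muT$ and $n\ge n_0$. If $0\le F\le1$ depends only on the configuration in a finite union $A$ of unit lattice cubes, then for every bounded Borel set $\Lambda\supset A$ and all $\tau,\tau'$,
\begin{equation}\label{WSM}
|\nu_\Lambda^\tau F-\nu_\Lambda^{\tau'}F|\le Cn^2|A|\,e^{-c\operatorname{dist}(A,\Lambda^c)} .
\end{equation}
There is a unique Gibbs measure on $\R^d$, and it satisfies \eqref{MLSI} for local $f$. Moreover,
\[
\lim_{r\to\infty}\ \sup_{n\ge n_0}\Delta_n(r)=0 .
\]
(b) If $\mu>\muT$, then $\inf_r\liminf_{n\to\infty}\Delta_n(r)>0$.
\end{thm}

The third theorem shows that Theorem \ref{MT} has no counterpart for Eq.~\eqref{PDE}, and that the factor $e^{Cn}$ is needed.

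\begin{thm}\label{meta}
In every dimension there are a potential $W$ as above and $\mu_1<\muT<\infty$ such that the following holds for $\mu_1<\mu<\muT$. For each $L$ divisible by $3$, Eq.~\eqref{PDE} has a nonconstant stationary solution on $\T_L^d$, with excess free energy a positive constant times $L^d$. On $\T_3^d$, the best constant in \eqref{MLSI} is at least $e^{cn}$ for large $n$.
\end{thm}

We note two limits of these results. We assume $W\ge0$, whereas \cite{CL} allows H--stable potentials of either sign. And Theorem \ref{eq}(b) concerns the limit $n\to\infty$. It does not assert a phase transition at fixed $n$, which would be false for $d=1$.

\section{The Block Functional}\label{block}

A \emph{cube} is a set $i+[0,1)^d$ with $i$ a lattice point, and we identify it with $i$. Distances $|i-j|$ are in the supremum norm. For a union of cubes $B$, let $\partial B$ be the set of cubes at distance one from $B$. We write
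\[
D(a|b)=b\,h(a/b)=a\log(a/b)-a+b .
\]
This function is jointly convex, and $D(a|b)\ge(a-b)^2/(2\max(a,b))$.

\subsection{Definition and Minimization}

\begin{lemma}\label{thr}
If $\mu<\muT$ and $\kappa=1-m/\mT$, then for bounded, compactly supported $u\ge-m$,
\begin{equation}\label{Peierls}
\int D(m+u|m)+\tfrac12\langle u,W*u\rangle\ge\kappa\int D(m+u|m),
\end{equation}
and $m$ is the unique minimizer of $\G_\mu$ on every torus. If $\mu>\muT$, then $\inf\G_\mu\le\G_\mu(m)-cL^d$ on $\T_L^d$ for large $L$.
\end{lemma}

\begin{proof}
For $m<m'<\mT$ we have $\Phi_m(f)=\frac m{m'}\Phi_{m'}(f)+(1-\frac m{m'})\int h(f)$, which gives \eqref{Peierls}. The inequality passes to tori: restrict a periodic $u$ to a large box and divide by the volume. Bounded densities suffice here, by \eqref{trunc} below. If $\mu>\muT$, take $f$ with $\Phi_m(f)<0$ and place of order $L^d$ well separated copies of it on the torus.
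\end{proof}

Let $B$ be a finite union of cubes, in $\R^d$ or in a torus. A boundary condition acts on $B$ only through the field $b=W*(\tau1_{B^c})/n$. For any bounded measurable $b\ge0$ on $B$, put $a=ze^{-b}$. Let $\pi$ be the Poisson process on $B$ of intensity $na$, and define
\[
\nu^b=Z^{-1}e^{-H}\pi,\qquad G^b(N)=\int_BD(N|a)+\tfrac12\langle N,W*N\rangle ,
\]
where densities on $B$ are extended by zero. Since $W\ge0$, the measure $\nu^b$ is stochastically dominated by the Poisson process of intensity $nz$ \cite{GK}. We refer to this fact as \emph{domination}.

Since $a\le z$ and $W\geq 0$,
\begin{equation}\label{trunc}
G^b(N)-G^b(\min(N,z))\ge\int_{\{N>z\}}D(N|z).
\end{equation}
On the weakly compact set $\{0\le N\le z\}\subset L^2(B)$, the functional $G^b$ is weakly lower semicontinuous, and $N\mapsto W*N$ is continuous from the weak to the uniform topology. Hence minimizers exist. For fixed $N$ and $N'=ae^{-W*N}$ we have, as a function of $M$,
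\begin{equation}\label{expand}
G^b(M)=\int_BD(M|N')+\tfrac12\langle M-N,W*(M-N)\rangle+\text{const}.
\end{equation}
Moving from $N$ to $N+\theta(N'-N)$ thus changes $G^b$ by at most $-\theta\int D(N|N')+O(\theta^2)$. So every minimizer satisfies $N=ae^{-W*N}$.

We call $N$ a \emph{$\delta$--minimizer} if $0\le N\le z$ and $G^b(N)\le\min G^b+\delta$. The next lemma is the usual coarse graining estimate \cite{GP,LMP}, in a form that is uniform in the field. It holds for every $\mu$.

\begin{lemma}\label{Laplace}
Given $B$ and $\delta>0$, there are $c_1,n_1>0$ such that the following holds for $n\ge n_1$ and all $b$. With $\nu^b$--probability at least $1-e^{-c_1n}$, we have $|\eta|\le2zn|B|$ and there is a $\delta$--minimizer $N$ such that
\[
\sup_x|W*((\rho-N)1_A)(x)|\le\delta\quad\text{for every union of cubes }A\subset B.
\]
Moreover $|n^{-1}\log Z+\min G^b|\le\delta$.
\end{lemma}

\begin{proof}
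Divide the cubes into cells of side $s$. By Riemann integrability,
\[
\omega(s)=\int\osc_{\{y':|y'-y|_\infty\le s\}}W\,dy\longrightarrow0\qquad(s\to0).
\]
By domination, outside an event of exponentially small probability every cell holds at most $2zns^d$ particles. There are polynomially many such vectors $\mathbf k$ of cell counts. Let $N_{\mathbf k}$ be the density that is proportional to $a$ on each cell and has the same cell masses as $\rho$. Then $|W*((\rho-N_{\mathbf k})1_A)|\le2z\omega(s)$ everywhere, and so
\[
H(\eta)\ge\tfrac n2\langle N_{\mathbf k},W*N_{\mathbf k}\rangle-C_B(n\omega(s)+1).
\]
The bound $k!\ge(k/e)^k$ gives $\pi(\mathbf k)\le\exp(-n\int D(N_{\mathbf k}|a))$. Therefore
\[
Z\,\nu^b(\mathbf k)\le\exp\big(-nG^b(N_{\mathbf k})+C_B(n\omega(s)+1)\big).
\]
On the other hand $Z\ge e^{-n\min G^b}$, by the Gibbs variational principle with a Poisson trial measure. Given $\delta'>0$, choose $s$ with $C_B\omega(s)\le\delta'/2$. Summing over $\mathbf k$ gives the estimate of $\log Z$, and shows that $G^b(N_{\mathbf k})\le\min G^b+\delta'$ with exponentially high probability. By \eqref{trunc}, $N=\min(N_{\mathbf k},z)$ is then a $\delta'$--minimizer. By \eqref{trunc} and Jensen's inequality, $\|N-N_{\mathbf k}\|_1$ tends to zero with $\delta'$. Now take $\delta'$ and $s$ small.
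\end{proof}

\subsection{Large and Small Deviations from the Fluid}

From here until the proof of Theorem \ref{eq}(b) we assume $\mu<\muT$. We measure the deviation of a configuration from the fluid in the cube $i$, and the sensitivity of a function to a particle in that cube, by
\[
q_i(\eta)=\min\Big\{1,\ \sup_x|W*((\rho-m)1_i)(x)|\Big\},\qquad
\ell_i(F)=\sup_{\eta,\ y\in i}|F(\eta+\delta_y)-F(\eta)| .
\]
In the next two propositions $B\subset\R^d$ is a finite union of cubes, and $b_0=W*(m1_{B^c})$ is the field of a perfectly uniform exterior. It is essential that the constants $C_0\ge1$ and $\alpha>0$ \emph{do not depend on $B$}. We may take them to be the same in both statements.

\begin{prop}\label{large}
Given $B$ and $\delta>0$, there are $c_1,n_1>0$ such that for $n\ge n_1$ and every $\tau$, with $\nu_B^\tau$--probability at least $1-e^{-c_1n}$,
\begin{equation}\label{largeeq}
q_i(\eta)\le C_0\sum_{j\in\partial B}e^{-\alpha|i-j|}q_j(\tau)+\delta\qquad\text{for all }i\in B.
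\end{equation}
\end{prop}

\begin{proof}
Let $b$ be the field of $\tau$ and $N$ a $\delta'$--minimizer of $G^b$. Put $u=(N-m)1_B$ and $\beta=b-b_0$. Up to a constant,
\[
G^b(N)=\int D(m+u|m)+\tfrac12\langle u,W*u\rangle+\int\beta u .
\]
For measurable $A\subset B$, compare $N$ with the density obtained by setting it equal to $m$ on $A$. Applying \eqref{Peierls} to $u1_A$, we find
\begin{equation}\label{cut}
\frac\kappa{2z}\int_Au^2\le\delta'+|\langle u1_A,W*(u1_{A^c})\rangle|+\int_A|\beta u| .
\end{equation}
Fix $i\in B$, let $Q_r$ be the union of the cubes within distance $r$ of $i$, and set
\[
X_r=\int_{Q_r}u^2,\qquad Y_r=\int_{Q_r\cap B}\min(1,\beta^2),\qquad A=Q_r\cap B\cap\{|\beta|\le1\}.
\]
Since $|u|\le z$, we have $\int_{Q_r\setminus A}u^2\le z^2Y_r$. Only the values of $u$ in $Q_{r+1}$ enter \eqref{cut}. The Cauchy--Schwarz inequality therefore gives
\[
X_r\le C(X_{r+1}-X_r+Y_r+\delta').
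\]
Thus $X_r\le\theta(X_{r+1}+Y_r+\delta')$ with $\theta=C/(C+1)<1$. As $X_r$ is bounded, iteration yields
\[
\int_iu^2\le C\sum_{l\in B}\theta^{|i-l|}\int_l\min(1,\beta^2)+C\delta' .
\]
On the cube $l$, the quantity $\min(1,|\beta|)$ is at most the sum of $q_j(\tau)$ over the cubes $j\in\partial B$ adjacent to $l$. Also $|W*(u1_i)|\le\|W\|_2\|u1_i\|_2$. Take square roots and apply Lemma \ref{Laplace} with $\delta'$ small.
\end{proof}

\begin{prop}\label{small}
Given $B$, there are $\delta_1\in(0,1)$ and $n_1$ with the following property. Let $n\ge n_1$, and let $b,b'\ge0$ be uniformly within $\delta_1$ of $b_0$. Suppose that $|b-b'|\le W(\cdot-x)/n$ for a point $x$ in a cube $j$. Then, for bounded $F$,
\[
|\nu^bF-\nu^{b'}F|\le C_0\sum_{i\in B}e^{-\alpha|i-j|}\ell_i(F).
\]
\end{prop}

The proof is in Appendix A.

\section{The Iteration Scheme}\label{scheme}

\subsection{Overview of the Scheme}

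Let $r_0$ be a large integer, to be fixed in a moment. We work on $\R^d$, or on $\T_L^d$ with $L\ge L_0=10(d+1)r_0$. Mark a set of points of $\mathbb Z$, respectively $\mathbb Z/L\mathbb Z$, with consecutive gaps in $[r_0,2r_0]$. On the torus we take $(d+1)\lfloor L/((d+1)r_0)\rfloor$ points. Color the marked points cyclically with the colors $\sigma\in\mathbb Z/(d+1)\mathbb Z$.

The \emph{wall} $\Sigma_\sigma$ consists of the cubes having at least one coordinate of color $\sigma$. Its complement $U_\sigma$ is a union of rectangular \emph{blocks}. Distinct blocks of $U_\sigma$ do not interact, and only finitely many shapes occur. Each set $B\cup\partial B$ has diameter less than $R=2(d+1)r_0+1$. We write $A[k]$ for the set of cubes within distance $kR$ of $A$.

Define the matrices
\[
M_\sigma(i,l)=C_0\,e^{-\alpha|i-l|}\,1\{l\in\Sigma_\sigma,\ |i-l|\le R\}.
\]
Among $d+1$ cubes taken from the $d+1$ different walls, two have marked values of different colors in the same coordinate. These two are at distance at least $r_0$. Hence a product of the $d+1$ matrices $M_\sigma$, in any order, has all row and column sums at most
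\begin{equation}\label{contract}
e^{-\alpha r_0/2}\Big(C_0\sum_{i\in\mathbb Z^d}e^{-\alpha|i|/2}\Big)^{d+1}\le\frac12 ,
\end{equation}
where the inequality is our choice of $r_0$. We then take $\delta_1$ so that Proposition \ref{small} holds for all block shapes.

Let $E_A$ be the Markov kernel that resamples the configuration in $A$ from the Gibbs measure, given the exterior. A \emph{circuit of depth $k$} is a product
\[
K=E_{V_1}\cdots E_{V_k},
\]
where $V_s$ is a union of blocks of $U_{\sigma_s}$ and $\sigma_1,\sigma_2,\dots$ run through the colors cyclically, in either direction. The set $V_1$ is resampled first. The circuit is \emph{complete on $A$} if each $V_s$ contains all blocks of $U_{\sigma_s}$ that meet $A$.

Information travels a distance at most $R$ per step. Thus two runs of $K$ from configurations that agree off $A$ can be coupled to agree off $A[k]$ at the end. Likewise, if $F$ depends only on $A$, then $KF$ depends only on $A[k]$.

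\subsection{Convergence}

\begin{prop}\label{forget}
Let $n\ge n_0$, and let $K$ be a circuit of depth $k$ that is complete on $A[3k]$. If $\eta=\eta'$ off $A$, then
\begin{equation}\label{TV}
\|K(\eta,\cdot)-K(\eta',\cdot)\|_{\mathrm{TV}}\le n^2|A|\,e^{-ck}.
\end{equation}
In particular, if $0\le F\le1$ depends only on $A$ and $K$ is complete on $A[4k]$, then
\begin{equation}\label{local}
\sup KF-\inf KF\le n^2|A[k]|\,e^{-ck}.
\end{equation}
\end{prop}

\begin{proof}
Put $k_1=(d+1)\lceil3\log_2n\rceil$. We first consider a circuit $K$ of depth $2k_1$ that is complete on $j[6k_1]$, for a single cube $j$. Let $\Gamma=j[2k_1]$.

\emph{Step 1: the first half produces a fluid.} Run the circuit from any configuration, and let $\eta_s$ be the state after $s$ steps. There are $O(k_1^{d+1})$ block updates that meet $j[6k_1]$. For fixed $\delta$ and large $n$, all of them satisfy \eqref{largeeq} with probability at least $1-n^{-2}$. On that event,
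\[
q_i(\eta_s)\le\sum_lM_{\sigma_s}(i,l)\,q_l(\eta_{s-1})+\delta\qquad(i\in j[6k_1]).
\]
For $i$ in the wall this holds because $C_0\geq1$. Since $q_l\le1$ initially, iteration and \eqref{contract} give
\[
q_i(\eta_s)\le C(2^{-s/(d+1)}+\delta)\qquad(i\in j[3k_1],\ s\le2k_1).
\]
Fix $\delta$ so that, for large $n$, the right side is at most $3^{-d}\delta_1$ when $s\ge k_1$. Then every block that meets $\Gamma$ and is updated after step $k_1$ sees a field within $\delta_1$ of $b_0$.

Define a kernel $\tilde K$ by truncating the field in each of these updates, pointwise, to the interval $[b_0-\delta_1,b_0+\delta_1]$. The truncated field is still nonnegative. We have shown that $\|K(\eta,\cdot)-\tilde K(\eta,\cdot)\|_{\mathrm{TV}}\le n^{-2}$ for every $\eta$.

\emph{Step 2: the second half forgets individual particles.} Let $0\le F\le1$. Let $F_s$ be the expectation of $F$ at the end of the modified run, as a function of the state after $s$ steps. We claim that
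\[
\ell_l(F_{s-1})\le\sum_iM_{\sigma_s}(i,l)\,\ell_i(F_s)\qquad(k_1<s\le2k_1,\ l\in j[s-1]).
\]
If $l\notin\Sigma_{\sigma_s}$, the left side vanishes. Otherwise a particle added at $x\in l$ has a direct effect of at most $\ell_l(F_s)$. It also changes the truncated field in each adjacent block by at most $W(\cdot-x)/n$. Changing the laws of these blocks one at a time and using Proposition \ref{small} proves the claim. By \eqref{contract},
\[
\ell_l(F_{k_1})\le2^{-k_1/(d+1)}\le n^{-3}\qquad(l\in j[k_1]).
\]

Let $\eta=\eta'$ off $j$, and couple the first $k_1$ steps so that the results agree off $j[k_1]$. No cube lies in all the walls, so each cube of $j[k_1]$ has been resampled. By domination it holds at most $zn$ particles on average. Hence $|\tilde KF(\eta)-\tilde KF(\eta')|\le2zn\,|j[k_1]|\,n^{-3}$, and
\begin{equation}\label{epoch}
\|K(\eta,\cdot)-K(\eta',\cdot)\|_{\mathrm{TV}}\le Ck_1^d\,n^{-2}.
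\end{equation}

\emph{Step 3: iteration.} For bounded $F$, let $\osc_iF$ be its largest variation under a change of the configuration in the cube $i$. Let $F^\circ$ be $F$ evaluated after deleting all particles in $\Gamma$. Then $KF^\circ(\eta)=KF^\circ(\eta')$ and $|F-F^\circ|\le\sum_{i\in\Gamma}\osc_iF$. Applying \eqref{epoch} to $F-F^\circ$ gives, for large $n$,
\[
\osc_j(KF)\le n^{-1}\max_{i\in j[2k_1]}\osc_iF .
\]
Now cut a circuit of depth $k$, complete on $j[3k]$, into pieces of depth $2k_1$ and a shorter remainder. Each full piece is complete wherever the last inequality is needed. The remainder increases oscillations by a factor at most $|j[2k_1]|\le n$. For $0\le F\le1$ we obtain
\[
\osc_j(KF)\le n^{2-k/(2k_1)}\le n^2e^{-ck},
\]
since $k_1\le C\log n$. Summing over $j\in A$ proves \eqref{TV}. Applying \eqref{TV} to $A[k]$ proves \eqref{local}.
\end{proof}

\section{Proof of the Main Theorem}\label{main}

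\subsection{Entropy Estimates}

In this subsection $\nu=\nu_L$, $L\ge L_0$, $n\ge n_0$, and $\|\cdot\|$ is the norm of $L^2(\nu)$. Each $E_A$ is an orthogonal projection, so the adjoint of a circuit is the reversed circuit. Put
\[
S_A(f)=\Ent f-\Ent(E_Af)=\nu D(f|E_Af)=\min_g\nu D(f|g),
\]
where the minimum is over positive $g$ that do not depend on the configuration in $A$. This quantity increases with $A$. Since the blocks of $U_\sigma$ are independent given the wall, tensorization of entropy gives $S_{U_\sigma}\le\sum_{B\subset U_\sigma}S_B$. We write $\Dir_\Lambda$ and $\I_\Lambda$ for $\Dir$ and $\I$ with the sum restricted to $x\in\Lambda$.

We begin with two local bounds that use only $W\ge0$. They hold on every torus and are proved in Appendix A.

\begin{lemma}\label{loc}
For every nonempty union of cubes $\Lambda$ and $n\geq 1$,
\begin{align}
\|g-E_\Lambda g\|^2&\le e^{zn|\Lambda|}\,\Dir_\Lambda(g),\label{locP}\\
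S_\Lambda(f)&\le C(n|\Lambda|)^2\Big(\I_\Lambda(f)+\|\sqrt f-E_\Lambda\sqrt f\|^2\Big).\label{locE}
\end{align}
\end{lemma}

The constant in \eqref{locP} is exponential in the volume. After summation over translates, it can be replaced by a polynomial.

\begin{lemma}\label{var}
For bounded $g$ and $k\ge1$, the sum $v_k(g)=\sum_j\|g-E_{j[k]}g\|^2$ over all cubes satisfies
\[
v_k(g)\le e^{Cn}k^{2d+2}\,\Dir(g).
\]
\end{lemma}

\begin{proof}
Let $A=j[k]$ and $\Lambda=j[5k]$. Let $K$ be a circuit of depth $k$ that updates exactly the blocks meeting $j[4k]$. The operator $(1-E_A)K$ has norm at most $2$ on $L^1(\nu)$. By \eqref{TV}, it has norm at most $2n^2|A|e^{-ck}$ on $L^\infty(\nu)$. It annihilates $E_\Lambda g$, because $K$ acts inside $\Lambda$. By Riesz--Thorin interpolation,
\[
\|g-E_Ag\|^2\le2\|g-Kg\|^2+8n^2|A|e^{-ck}\|g-E_\Lambda g\|^2 .
\]
The operator $K$ is a product of $O(k^{d+1})$ contractions $E_B$. By telescoping, $\|g-Kg\|$ is at most the sum of $\|g-E_Bg\|$ over these factors. Square this bound, sum over $j$, and apply \eqref{locP} to the blocks. This gives
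\[
v_k\le e^{Cn}k^{2d+2}\Dir(g)+Cn^2k^de^{-ck}\,v_{5k}.
\]
For $k\ge n$ and $n_0$ large, the last coefficient is at most $5^{-2d-3}$. The number $v=\sup_{k\ge n}k^{-2d-2}v_k$ is finite, since $v_k\le L^d\Var g$. It satisfies $v\le e^{Cn}\Dir(g)+v/5$. This proves the lemma for $k\ge n$. Smaller $k$ are covered by enlarging $C$, since $v_k$ is increasing.
\end{proof}

Interpolation is not enough for entropy, because $f$ may be concentrated on very rare configurations. We therefore construct a coupling that is likely to succeed even when conditioned on its final state.

\begin{lemma}\label{ent}
Let $K$ be a circuit of depth $k$ that is complete on the whole torus, and let $B$ be a block. Then
\[
S_B(Kf)\le Cn\,e^{-ck}\,S_{B[5k]}(f).
\]
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Write $K=K_1K_2$, with depths $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Let $K'$ be the circuit that retains, at step $s$ of $K_1$, the blocks meeting $B[3k+s]$. It is complete on $B[3k]$ and acts inside $B[4k]$. A block omitted at step $s$ neither meets nor is adjacent to $B$ or to a block retained up to that step. Hence $K_1=K''K'$, where $K''$ is the product of the omitted updates and commutes with $E_B$. By joint convexity of $D$,
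\[
S_B(Kf)\le S_B(K'K_2f).
\]

\emph{The coupling.} Sample $\eta$ from $\nu$, and obtain $\eta'$ by resampling $B$. Let $(Y,Y')$ be a maximal coupling of $K'(\eta,\cdot)$ and $K'(\eta',\cdot)$, chosen as a function of the configurations in $B[4k+1]$ only. Run $K_2$ from $Y$ and $Y'$ to obtain $X$ and $X'$. Couple these runs so that $X=X'$ off $\Lambda=B[5k]$, and so that $X=X'$ if $Y=Y'$. Each of the six configurations has law $\nu$.

Put $\varphi(Y)=\mathbb P(Y\ne Y'\mid Y)$. The configuration outside $B[4k]$ is the same in $\eta,\eta',Y,Y'$. By the Markov property of $\nu$, their joint law inside $B[4k]$ depends on this exterior only through the adjacent cubes. Hence $\varphi$ depends only on $B[4k+1]$. By \eqref{TV}, $\nu\varphi\le Cn^2e^{-ck}$. Given $(Y,Y')$, the law of $X$ is $K_2(Y,\cdot)$. Therefore
\[
\mathbb P(X\ne X'\mid X)\le\mathbb E[\varphi(Y)\mid X]=K_2^*\varphi(X).
\]
The function $K_2^*\varphi$ has mean $\nu\varphi$, and \eqref{local} bounds its oscillation. The same reasoning applies to $X'$. Thus, with $\e=\min(1,Cn^2e^{-ck})$,
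\begin{equation}\label{post}
\mathbb P(X\ne X'\mid X)\le\e,\qquad\mathbb P(X\ne X'\mid X')\le\e .
\end{equation}

\emph{The estimate.} Let $\delta=\sqrt\e$, $\bar f=E_\Lambda f$ and $f_\delta=(1-\delta)f+\delta\bar f$. We have $\mathbb E[f(X)|\eta]=K'K_2f(\eta)$, while $\mathbb E[f_\delta(X')|\eta]$ does not depend on the configuration in $B$. By Jensen's inequality,
\[
S_B(K'K_2f)\le\mathbb E\,D\big(f(X)\,|\,f_\delta(X')\big).
\]
Convexity gives $D(f|f_\delta)\le\delta D(f|\bar f)$. So the event $X=X'$ contributes at most $\delta S_\Lambda(f)$.

For the other event we use Young's inequality $-a\log b\le h(a)+1/b-1$. For $b\ge\delta$ it gives
\[
D(a|b)\le2h(a)+(b-1)^2/b\le2h(a)+2h(b)/\delta .
\]
Since $\bar f(X)=\bar f(X')$, $f_\delta\ge\delta\bar f$ and $D(f_\delta|\bar f)\le D(f|\bar f)$, homogeneity yields
\[
D\big(f(X)\,|\,f_\delta(X')\big)\le2D(f|\bar f)(X)+\frac2\delta D(f|\bar f)(X').
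\]
By \eqref{post}, the event $X\ne X'$ contributes at most $(4\e/\delta)S_\Lambda(f)$. The total is at most $5\sqrt\e\,S_\Lambda(f)$.
\end{proof}

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{MT}]
For $L<L_0$, apply Lemma \ref{loc} to the whole torus. For $L\ge L_0$, put $f_0=f$ and $f_k=E_{U_k}f_{k-1}$, with colors read modulo $d+1$. By \eqref{TV}, $f_k\to\nu f$ uniformly. Telescoping, tensorization and Lemma \ref{ent} give
\[
\Ent f=\sum_{k\ge0}S_{U_{k+1}}(f_k)\le\sum_{k\ge0}\ \sum_{B\subset U_{k+1}}S_B(f_k)\le Cn\sum_{k\ge0}e^{-ck}\sum_jS_{j[5k+1]}(f).
\]
By \eqref{locE} and Lemma \ref{var},
\[
\sum_jS_{j[5k+1]}(f)\le Cn^2(k+1)^{2d}\Big((k+1)^d\,\I(f)+v_{5k+1}(\sqrt f)\Big)\le e^{Cn}(k+1)^{4d+2}\,\I(f).
\]
Summing over $k$ proves \eqref{MLSI}.

The death rates are at least $z^{-1/2}$, and any Dirichlet form is nonnegative on the pair $(f,\log f)$. Hence
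\[
\frac d{dt}\Ent P_tf\le-z^{-1/2}\,\I(P_tf)\le-\lambda\Ent P_tf .
\]
A general law of finite relative entropy is treated by truncating its density and using lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eq}]
(a) Suppose that $A[4k+1]\subset\Lambda$. A circuit of depth $k$ made of the blocks meeting $A[4k]$ preserves every $\nu_\Lambda^\tau$. So \eqref{WSM} follows from \eqref{local}. By consistency, the measures $\nu^\tau_{\Lambda_r}$ and $\nu_L$ converge in total variation on bounded sets to a common limit, which is the only Gibbs measure. For local $f$, the identity \eqref{GNZ} below expresses $\I(f)$ as the expectation of a bounded local function. Thus \eqref{MLSI} passes to the limit.

By domination, $W*\rho(0)$ has uniformly bounded second moments. Proposition \ref{large} with $B=\Lambda_r$ then gives $\limsup_n\Delta_n(r)\le Cr^{d-1}e^{-\alpha r}$ for large $r$. By consistency, $\Delta_n(r)$ is nonincreasing in $r$. So for each $\e>0$ there are $r_1,n_1$ such that $\Delta_n(r)\le\e$ for all $r\ge r_1$ and $n\ge n_1$. For $n_0\le n\le n_1$, use \eqref{WSM}.

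(b) Let $\mu>\muT$. Call a density $N$ on $\R^d$ a \emph{ground state} if, in every box $B$, it minimizes $G^b$ with $b=W*(N1_{B^c})$. Ground states solve \eqref{KM}, and their translates are ground states.

\emph{There is a nonconstant ground state.} Minimizers $N_L$ of $\G_\mu$ on $\T_L^d$ solve \eqref{KM}. Hence they take values in $[ze^{-wz},z]$ and are equicontinuous. By Lemma \ref{thr}, $\|N_L-m\|_\infty\ge c$ for large $L$. After translation, a subsequence converges locally uniformly to a function $N\not\equiv m$. The minimizing property in each box passes to the limit. Since $m$ is the only constant solution of \eqref{KM}, $N$ is not constant.

\emph{It is determined by its values outside any box.} Let $\tilde N$ equal $N$ outside $B$ and equal some minimizer of $G^b$ inside. Then $\tilde N$ is a minimizer in every larger box too, so it solves \eqref{KM} almost everywhere in $\R^d$. The compactly supported function $u=\tilde N-N$ satisfies
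\[
W*u=\log(N/\tilde N).
\]
Hence $W*u$ and $u$ have the same support. By the Titchmarsh--Lions theorem \cite[Theorem 4.3.3]{Ho}, the convex hull of the support of a convolution of compactly supported distributions is the sum of the convex hulls of their supports. The support of $W$ has positive measure, so $u=0$.

Now fix $B=\Lambda_r$. By the cell approximation in Lemma \ref{Laplace}, there are configurations $\tau_n$ whose fields $b_n$ converge uniformly on $B$ to $b=W*(N1_{B^c})$. For large $n$, a $\delta$--minimizer of $G^{b_n}$ is a $2\delta$--minimizer of $G^b$. As $\delta\to0$, the latter converge weakly to the unique minimizer. Lemma \ref{Laplace} and domination give
\[
\nu^{\tau_n}_{\Lambda_r}(W*\rho(0))\longrightarrow W*N(0)=\mu-\log N(0).
\]
Applying this to the translates of $N$, we obtain, for every $r$,
\[
\liminf_{n\to\infty}\Delta_n(r)\ge\sup\log N-\inf\log N>0 .\qedhere
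\]
\end{proof}

\section{Appendix A}

Here we prove Proposition \ref{small} and Lemma \ref{loc}. We write $\nabla_yF=F(\eta+\delta_y)-F(\eta)$ and use two published facts. The first is the Georgii--Nguyen--Zessin identity \cite{NZ}: for nonnegative or integrable $J$,
\begin{equation}\label{GNZ}
\nu^b\sum_{y\in\eta}J(y,\eta-\delta_y)=n\int_B\nu^b\big[ze^{-b(y)-W*\rho(y)}J(y,\eta)\big]\,dy .
\end{equation}
The second is Wu's inequality \cite{Wu} for a Poisson process $\pi$ with finite intensity measure $\zeta$ and a positive function $J$:
\begin{equation}\label{Wu}
\Ent_\pi J\le\pi\int D\big(J(\eta+\delta_y)\,|\,J(\eta)\big)\,\zeta(dy).
\end{equation}
We also use its standard consequence (see \cite{Wu}): if $|\nabla_yF|\le1$ and $\zeta$ has mass at most $C_1n$, then $\pi(|F-\pi F|>\e n)\le2e^{-c(\e,C_1)n}$.

\subsection{Linear Response}

\begin{proof}[Proof of Proposition \ref{small}]
Interpolate linearly between $b$ and $b'$. The derivative of the expectation of $F$ is $-\Cov(F,\rho(\phi))$, where $\phi=n(b'-b)$ satisfies $|\phi|\le W(\cdot-x)$. It suffices to bound this covariance under $\nu=\nu^b$, for any $b\ge0$ within $\delta_1$ of $b_0$. We normalize $\max_i\ell_i(F)=1$. All estimates below are uniform in $b$, $\phi$ and $F$. An event is \emph{negligible} if its probability is exponentially small in $n$. By domination, a negligible event contributes an exponentially small amount to the expectation of any polynomial in $n$ and $|\eta|$.

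\emph{Step 1: the profile.} Let $T$ be convolution with $W$, acting on $L^2(B)$. Expanding \eqref{Peierls} to second order gives $1+mT\ge\kappa$. Since $T$ maps $L^2$ to bounded functions, $1+mT$ is also invertible in the supremum norm. By the implicit function theorem, for small $\delta_1$ the equation
\[
y=b-b_0+mT(e^{-y}-1)
\]
has a solution with $\|y\|_\infty\le C_B\delta_1$. Then $\bar N=me^{-y}$ satisfies $\bar N=ze^{-b-T\bar N}\le z$. For $0\le N\le z$ put $f=N/\bar N$. By \eqref{expand},
\[
G^b(N)-G^b(\bar N)=\int\bar Nh(f)+\tfrac12\langle\bar N(f-1),T\bar N(f-1)\rangle .
\]
As $f$ is uniformly bounded, replacing $\bar N$ by $m$ on the right causes an error of at most $C\|y\|_\infty\int h(f)$. So \eqref{Peierls} gives $G^b(N)-G^b(\bar N)\ge c\|N-\bar N\|_2^2$ for small $\delta_1$. Put $v=W*(\rho-\bar N)$ on $B$. By Lemma \ref{Laplace}, the event $\sup|v|>\e$ is negligible for every $\e>0$.

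\emph{Step 2: concentration of $F$.} Let $\bar\pi$ be the Poisson process of intensity $n\bar N$. Then $d\nu/d\bar\pi$ is proportional to $e^{-U}$, where
\[
U=H-n\rho(T\bar N)+\tfrac n2\langle\bar N,T\bar N\rangle=\tfrac n2(\rho-\bar N)(v)-\frac{W(0)|\eta|}{2n}.
\]
Since $\bar\pi U=0$, Jensen's inequality gives $d\nu/d\bar\pi\le e^{-U}$. This is at most $e^{C_B(\e n+1)}$ when $\sup|v|\le\e$ and $|\eta|\le2zn|B|$. Given $\e'>0$, choose $\e$ small in comparison with the Poisson concentration rate. It follows that $|F-\bar\pi F|>\e'n$ is negligible under $\nu$. Also $|F-\bar\pi F|\le|\eta|+zn|B|$, so $\nu F-\bar\pi F=o(n)$. Thus $|F-\nu F|>\e n$ is negligible for every $\e>0$.

\emph{Step 3: fluctuations of the field.} Consider the signed measure $\xi=\rho-\bar Ne^{-v}dy$. The function $\bar Ne^{-v}$ equals $ze^{-b-W*\rho}$ and is at most $z$. By \eqref{GNZ}, for bounded $g$ and for $J$ growing at most linearly in $|\eta|$,
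\begin{equation}\label{IBP}
\nu[J\,\xi(g)]=\int_Bg(y)\,\nu\big[\bar N(y)e^{-v(y)}\nabla_yJ\big]\,dy .
\end{equation}
(This integration by parts also underlies Stein's method for Gibbs processes \cite{SS}.) Take $J=\xi(g)$, for which $|\nabla_yJ|\le(|g|+zT|g|)(y)/n$. We obtain $\nu[\xi(g)^2]\le C\|g\|_2^2/n$, and hence $\nu\|W*\xi\|^2_{L^2(B)}\le C_B/n$. Next write
\begin{equation}\label{lin}
\rho-\bar N+\bar Nv=\xi+p,\qquad p=\bar N(e^{-v}-1+v).
\end{equation}
Since $v\ge-wz$, we have $0\le p\le Cv^2$. Convolving with $W$ gives $(1+T\bar N)v=W*\xi+Tp$. For small $\delta_1$, the inverse of $1+T\bar N$ has norm at most $2/\kappa$ on $L^2(B)$. When $\sup|v|$ is small, the term $Tp$ can therefore be absorbed, leaving $\|v\|_2\le C\|W*\xi\|_{L^2(B)}$. By Step 1, $\nu\|v\|_2^2\le C_B/n$. Combining this with Step 2,
\begin{equation}\label{rem}
\nu\big[|F-\nu F|\,\|v\|_2^2\big]\longrightarrow0\qquad(n\to\infty).
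\end{equation}

\emph{Step 4: the covariance.} Let $g$ be the bounded solution of $g+T(\bar Ng)=\phi$. We show that it decays by the method of Combes and Thomas \cite{CT}. Conjugate $1+T\bar N$ by the weight $e^{\alpha|\cdot-x|_\infty}$. The result differs from $1+mT$, in norm, by at most
\[
w\|\bar N-m\|_\infty+wz(e^\alpha-1).
\]
Choose $\alpha$, independently of $B$, so that the second term is at most $\kappa/4$. The first is at most $\kappa/4$ for small $\delta_1$. Then $\|e^{\alpha|\cdot-x|_\infty}g\|_2\le2e^\alpha\|W\|_2/\kappa$.

Testing \eqref{lin} against $g$ gives $(\rho-\bar N)(\phi)=\xi(g)+\int gp$. By \eqref{IBP} and \eqref{rem},
\[
|\Cov(F,\rho(\phi))|\le z\sum_{i\in B}\ell_i(F)\int_i|g|+o(1)\le C\sum_{i\in B}e^{-\alpha|i-j|}\ell_i(F)+o(1),
\]
with $C$ independent of $B$. We may assume $j\in B\cup\partial B$, since otherwise $\phi=0$. The last sum is then bounded below by a positive constant depending on $B$. For large $n$ the term $o(1)$ is absorbed by replacing $C$ with $C+1$.
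\end{proof}

\subsection{Local Inequalities}

\begin{proof}[Proof of Lemma \ref{loc}]
Both inequalities may be proved for a fixed exterior and then averaged. So let $\nu=\nu^b=u\pi$ on $\Lambda$, where $\pi$ has intensity $na$ and $u=e^{-H}/Z$. Put $\Theta_0=n\int a\le zn|\Lambda|$ and $\Theta=1+\Theta_0$. The function $u$ decreases when a particle is added, and $e^{-H}\le u\le e^\Theta$.

\emph{Proof of \eqref{locP}.} Write $x_{\le l}$ for the configuration $\{x_1,\dots,x_l\}$ and put
\[
d_l=e^{-\Theta_0}\int_{\Lambda^l}u(x_{\le l})\big(g(x_{\le l})-g(x_{\le l-1})\big)^2\prod_{i\le l}na(x_i)\,dx_i .
\]
Then $\Dir(g)=\sum_ld_l/(l-1)!$. Remove the particles one at a time, and use the Cauchy--Schwarz inequality and the monotonicity of $u$:
\[
\Var g\le\nu(g-g(\emptyset))^2\le\sum_{k\geq1}\frac k{k!}\sum_{l\le k}\Theta_0^{k-l}d_l\le e^{\Theta_0}\Dir(g).
\]
The last step uses $(k-1)!\ge(l-1)!\,(k-l)!$.

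\emph{Proof of \eqref{locE}.} Normalize $\nu f=1$, so that $\nu(\sqrt f-1)^2\le2\Var\sqrt f$. Then both $p=\nu[f;f>2]$ and $\nu[h(f);f\le8]$ are at most $C\Var\sqrt f$. It remains to show that
\begin{equation}\label{goal}
\nu[f\log f;\,f>8]\le C\Theta^2(\I(f)+p).
\end{equation}

For $x\in\eta$, let $f^-=f(\eta-\delta_x)$ and $\epsilon_x=H(\eta)-H(\eta-\delta_x)\geq0$. If $f=f(\eta)>4$, then
\[
f\min(1+\epsilon_x,\log f)\le C\Psi(f,f^-)+Ce^{\epsilon_x}f^-1\{f^->2\}.
\]
Indeed, if $f^-\le2$, then $f\log f\le4\Psi$. If $f\ge e^{(1+\epsilon_x)/2}f^-$, then $f(1+\epsilon_x)\le C\Psi$. In the remaining case $f(1+\epsilon_x)\le Ce^{\epsilon_x}f^-$. Now sum over $x$, and note that $\sum_x\epsilon_x=2H$ and $\log f>1$. By \eqref{GNZ},
\begin{equation}\label{lyap}
\nu\big[f\,(|\eta|+\min(H,\log f));\,f>4\big]\le C(\I(f)+\Theta p).
\end{equation}

Next apply \eqref{Wu} to $J=1+u\tilde f$, where $\tilde f=(f-4)_+$. A superscript $+$ denotes evaluation at $\eta+\delta_y$. If $J^+\le J$, then $D(J^+|J)\le J-J^+\le u\tilde f$, and these terms contribute at most $\Theta p$. If $J^+>J$, then $f^+>\max(f,4)$, because $u^+\le u$. In that case
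\[
J^+-J\le u^+(f^+-f),\qquad
\frac{J^+}J\le\frac{1+u^+\tilde f^+}{1+u^+\tilde f}\le e^\Theta\,\frac{1+\tilde f^+}{1+\tilde f}\le4e^\Theta\frac{f^+}f .
\]
Hence
\[
D(J^+|J)\le\Psi(J^+,J)\le u^+\big[\Psi(f^+,f)+(\Theta+2)f^+1\{f^+>4\}\big].
\]
Integrate, using \eqref{GNZ} for the Poisson process and then \eqref{lyap}. This gives $\Ent_\pi J\le C\Theta^2(\I(f)+p)$. Since $1\le\pi J\le1+p\le2$, the same bound holds for $\pi(J\log J)$. Moreover
\[
\pi(J\log J)\ge\nu\big[\tilde f\log(1+e^{-H}\tilde f)\big].
\]
On $\{f>8\}$ we have $f\le2\tilde f$, and so
\[
\log f\le\min(H,\log f)+\log2+\log(1+e^{-H}\tilde f).
\]
Together with \eqref{lyap}, this proves \eqref{goal}.
\end{proof}

\section{Appendix B}

This appendix compares $\muT$ with the earlier thresholds and proves Theorem \ref{meta}.

\begin{prop}
We have $w\mT\ge1$, so that $\zT\ge e/w$. Moreover $w\mT\ge t$ whenever $t>0$ and
\begin{equation}\label{crit}
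t(e^t-1)^2\le2h(e^t)\,wm_\sharp .
\end{equation}
In particular $\zT>m_\sharp$ if $m_\sharp<\infty$.
\end{prop}

\begin{proof}
For $a\ge0$ and $0\le b\le1$, Young's inequality and a comparison of power series give
\[
ab\le h(1+a)+e^b-1-b\le h(1+a)+h(1-b).
\]
With $u=f-1$, it follows that $-\frac12\langle u,W*u\rangle\le\langle u_+,W*u_-\rangle\le w\int h(f)$. This proves the first claim.

Now let $m=t/w$. A minimizer $mf$ on a torus satisfies $f\le z/m=e^t$. Since $h(f)/(f-1)^2$ is decreasing, \eqref{crit} gives
\[
\Phi_m(f)\ge\Big(\frac{h(e^t)}{(e^t-1)^2}-\frac m{2m_\sharp}\Big)\|f-1\|_2^2\ge0 .
\]
So $m\le\mT$ by Lemma \ref{thr}. Finally $wz=te^t$ and $(e^t-1)^2<2e^th(e^t)$, so \eqref{crit} is strict at $z=m_\sharp$.
\end{proof}

For penetrable spheres, the spectral threshold $z=m_\sharp$ is at $wz\approx7.56$ for $d=2$ and $wz\approx11.60$ for $d=3$ \cite[Table 1]{G6}. Even the crude criterion \eqref{crit}, with $t=2.4$ and $t=2.8$, gives $w\zT>26$ and $w\zT>46$ respectively.

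For the remaining examples we use a class of potentials for which $\muT$ is determined on a single torus. Let $V\ge0$ be smooth, even and $\mathbb Z^d$--periodic, and put
\[
W(x)=V(x)\prod_{i=1}^d(1-|x_i|)_+ .
\]
Let $\Phi_m^V$ be the functional $\Phi_m$ on the unit torus with kernel $V$. With $Q=[0,1)^d$ we have $W(x-x')=V(x-x')\int1_{y+Q}(x)1_{y+Q}(x')\,dy$. Hence, on $\R^d$ or on $\T_L^d$,
\begin{equation}\label{window}
\Phi_m(f)=\int\Phi_m^V(f|_{y+Q})\,dy ,
\end{equation}
and the same identity holds for the quadratic parts alone. If $\Phi_m^V\ge0$, then $\Phi_m\ge0$. Otherwise a periodic $f$ makes $\Phi_m$ negative on every $\T_L^d$. By Lemma \ref{thr}, the uniform state minimizes on any given $\T_L^d$ exactly when $\mu\le\muT$.

Take first $V=A-\cos2\pi x_1$ with $A\ge1$, so that $w=A$ and $m_\sharp=2$. For $f\geq0$ on the unit torus let $M=\int f$ and $Mr=|\int fe^{2\pi ix_1}|$, where $0\le r\le1$. The bound $\int e^{t\cos2\pi x_1}dx\le e^{t^2/4}$ and the entropy inequality give $\int h(f)\ge Mr^2$. So
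\[
2\Phi_1^V(f)\ge(M-1)^2+r^2\big(1-(M-1)^2\big)\ge0 .
\]
Thus $\zT\ge e^A$, while the thresholds quoted in the introduction are at most $e$.

\begin{proof}[Proof of Theorem \ref{meta}]
Take $V=2-\cos2\pi x_1-\cos4\pi x_1$. The two negative modes are in resonance, which is the mechanism for discontinuous transitions used in \cite{CP}. For $f=1+t(\cos2\pi x_1+\cos4\pi x_1)$ we find $\Phi_2^V(f)=-t^3/8+O(t^4)$. So $\mT<2$.

We work on $\T_3^d$ and put $s(N)=\sup|W*(N-\mT)|$. By \eqref{window}, the operator $1+\mT W*$ is bounded below by $1-\mT/2>0$. The implicit function theorem therefore gives $\delta>0$ such that, for $\mu$ near $\muT$, the only solution of \eqref{KM} with $s(N)\le5\delta$ is the constant one. For $\mu>\muT$ the minimizers are nonconstant. Letting $\mu\downarrow\muT$, we obtain by equicontinuity a minimizer $N_*$ of $\G_{\muT}$ with $s(N_*)\ge5\delta$. The constant $\mT$ is a minimizer as well. By weak compactness,
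\begin{equation}\label{barrier}
\inf\{\G_{\muT}(N):\ 0\le N\le\zT,\ \delta\le s(N)\le4\delta\}>\min\G_{\muT}.
\end{equation}

For $\mu$ slightly below $\muT$, minimize $\G_\mu$ over $\{0\le N\le\zT,\ s(N)\ge3\delta\}$. By \eqref{barrier} and comparison with $N_*$, the minimizer has $s(N)>4\delta$. The variation after \eqref{expand} is then admissible, so $N$ solves \eqref{KM}. It is nonconstant, since $s(m)<\delta$, and it is smooth, since $W$ is Lipschitz. Hence it is a stationary solution of \eqref{PDE}. By Lemma \ref{thr} it has positive excess free energy. Extending it periodically proves the first assertion.

For the second, start at $\mu=\muT$. By Lemma \ref{Laplace} and \eqref{barrier}, the event $\mathcal A=\{2\delta\le s(\rho)\le3\delta\}$ has probability at most $e^{-c_2n}$ for some $c_2>0$. If $N$ is either of the two minimizers, the Poisson process of intensity $nN$ has relative entropy $nG^0(N)+\log Z=o(n)$ with respect to $\nu_3$. By the law of large numbers and the entropy inequality, each of the events $s(\rho)\le\delta$ and $s(\rho)\ge4\delta$ therefore has probability $e^{-o(n)}$.

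Lowering $\mu$ by $\e$ multiplies the measure by $e^{-\e|\eta|}/\nu_3(e^{-\e|\eta|})$. This factor is at most $e^{C\e n}$, and by domination it is at least $e^{-C\e n}$ outside an event of exponentially small probability. So for small $\e$ and large $n$, the event $\mathcal A$ has probability at most $e^{-3c_2n/4}$, and the other two events have probability at least $e^{-c_2n/8}$.

Let $g$ be the indicator of $s(\rho)>5\delta/2$. One particle changes $s(\rho)$ by $O(1/n)$, so \eqref{GNZ} gives
\[
\Dir(g)\le Cn\,e^{-3c_2n/4},\qquad\text{whereas}\qquad\Var g\ge e^{-c_2n/4}.
\]
For $f=1+tg$ and $t\to0$, the ratio $\Ent f/\I(f)$ tends to $\Var g/(2\Dir(g))$. This is at least $e^{cn}$ for large $n$.
\end{proof}

\end{document}
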